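\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\V}{\operatorname{Var}}
\newcommand{\wh}{\widehat}
\newcommand{\1}[1]{\mathbf 1\{#1\}}
\newcommand{\eps}{\varepsilon}

\title{On the Bahadur--Kiefer laws for the edge lengths\\ of the Euclidean minimal spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
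We determine the exact size of the Bahadur remainder for the quantiles of the edge lengths of the Euclidean minimal spanning tree, in every dimension, for Poisson and binomial samples. The results include the quantiles at which the underlying random geometric graph is critical, where exponential stabilization is not available. They rest on a coupling of the edge lengths with a Poisson process. We also show that the limiting edge length density is Lipschitz up to a doubly logarithmic factor, which bounds the singularity of the free energy of continuum percolation in all dimensions.
\end{abstract}

\section{Introduction}

Consider $n$ independent observations from a distribution function $F$ with a smooth positive density $f$. Write $\wh F_n$ for their empirical distribution function, and $\psi_p$ and $\wh\psi_{p,n}$ for the $p$-quantiles of $F$ and $\wh F_n$. Bahadur \cite{Bah} showed that the remainder in
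\[
\wh\psi_{p,n}=\psi_p+\frac{p-\wh F_n(\psi_p)}{f(\psi_p)}+R_n(p)
\]
is almost surely of order at most $n^{-3/4}$, up to logarithms. Kiefer \cite{K67,K70} found its exact size. For fixed $p$, the variable $n^{3/4}f(\psi_p)R_n(p)$ converges in law to $|G|^{1/2}\cN$, where $G$ and $\cN$ are independent centered Gaussian variables with variances $p(1-p)$ and $1$. For uniform observations,
\begin{equation}\label{E:Kiefer}
\limsup_{n\to\infty}\frac{n^{3/4}\sup_p|R_n(p)|}{(\log n)^{1/2}(\log\log n)^{1/4}}=2^{-1/4}\quad a.s.
\end{equation}
Deheuvels and Mason \cite{DM} refined the uniform law. Representations for mixing sequences are due to Sen \cite{Sen}, and for linear and nonlinear time series to Ho and Hsing \cite{HH} and Wu \cite{Wu}.

Krebs \cite{Kr} brought the question to stochastic geometry. He considers scores of a Poisson process that stabilize exponentially, in the tradition of Penrose and Yukich \cite{PY}, and obtains a uniform remainder $O_{a.s.}(n^{-3/4}(\log n)^{3/2})$ in typical examples. His list of potential examples includes the minimal spanning tree (MST), for which the theory of stabilization was first developed \cite{KL}. Its edge lengths are the merge heights of single linkage clustering and the death times of persistent homology in degree zero.

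Exponential stabilization, however, is not available for the MST. Whether an edge of length $t$ belongs to the tree is a question about connections in continuum percolation with radius $t$. At the critical radius, only polynomial bounds are known on the distance at which this question is decided. If the sampling density is not constant, a whole interval of radii is critical somewhere in the window. Central limit theorems for the MST are known \cite{Al,KL,P05}, also with rates \cite{CS,LPY}, but they concern the scale $n^{-1/2}$ and do not resolve a remainder of order $n^{-3/4}$. There is a second obstacle. Bahadur's hypothesis that $f'$ is bounded here asks that the percolation free energy have a bounded second derivative \cite{BGL}, and we are not aware of a proof of this that covers all dimensions.

In this paper we prove Kiefer's laws for the MST in every dimension and on every compact range of quantiles, with no hypothesis on the percolation transition. For the Poisson process in growing cubes we obtain
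\[
\limsup_{n\to\infty}\frac{n^{3/4}\sup_{p_0\le p\le p_1}f(\psi_p)|R_n(p)|}{(\log n)^{1/2}(\log\log n)^{1/4}}
=\Big(2\sup_{p_0\le p\le p_1}\sigma^2(\psi_p)\Big)^{1/4}\quad a.s.,
\]
where $\sigma^2(t)$ is the asymptotic variance of the empirical distribution function at $t$. For independent data $\sigma^2(\psi_p)=p(1-p)$, and this is the constant in \eqref{E:Kiefer}. The laws in distribution hold also for non-constant densities and fixed sample sizes.

The proof has two parts. The first draws on percolation theory. We use the large deviation estimate for clusters of Aizenman, Kesten and Newman \cite{AKN}, the two-arm argument of Gandolfi, Grimmett and Russo \cite{GGR}, and local insertions in the spirit of Aizenman and Grimmett \cite{AG}. This gives the regularity of the density and a crude H\"older bound for the empirical process, which is much too weak for Kiefer's laws. In the second part we make the lengths in a short interval conditionally independent by sliding endpoints of edges. The tree edges then form a counting process. Its intensity is essentially monotone, because Kruskal's algorithm can only lose candidates. A monotone intensity is determined by its integrals, so the crude bound fixes it with high precision. The splitting of an empirical process into a martingale and a smoother compensator is familiar from time series \cite{Wu}, where the smoothness comes from assumptions on conditional densities. Here it comes from monotonicity.

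\medskip
We use the following notation. The closed Euclidean ball is $B(x,r)$, the Lebesgue measure is $|\cdot|$, and $\#$ denotes cardinality. A distribution function and its measure carry the same symbol. For a function $H$ of finite point sets, $D_xH(X)=H(X\cup\{x\})-H(X)$ and $D^2_{x,z}=D_xD_z$. Positive constants $c,C$ do not depend on $n$ and may change. We write $\eps_n$ for any sequence that is $O(n^{-k})$ for every $k$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $\eps_n$, uniformly in the deterministic parameters involved.

Section~\ref{S2} describes the model and Section~\ref{S3} contains the main results. Section~\ref{S4} applies them to the quantile process, to spacings and to percolation. The proofs are in Sections~\ref{S5} and~\ref{S6}, and the general tools are collected in Section~\ref{S7}.

\section{Distribution functions and quantiles of edge lengths}\label{S2}

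Let $d\ge2$ and $W_n=[-n^{1/d}/2,n^{1/d}/2]^d$. Let $g$ be a strictly positive Lipschitz probability density on $W_1$. Put $\rho(x)=g(n^{-1/d}x)$ on $W_n$ and $\rho=0$ elsewhere, and write $\rho$ also for the measure with this density. We consider a point process $\cP_n$ with $M_n$ points under two schemes.
\begin{itemize}
\item In the \emph{Poisson scheme}, $\cP_n$ is a Poisson process with intensity $\rho$.
\item In the \emph{binomial scheme}, it is conditioned on $M_n=n$. It is then a sample of size $n$ from $g$, magnified by $n^{1/d}$.
\end{itemize}
The \emph{nested scheme} is the special case of the Poisson scheme in which $g\equiv1$ and $\cP_n=\cP\cap W_n$ for a single Poisson process $\cP$ on $\R^d$. This is the setting of \cite{Kr}. Since $\p(M_n=n)\ge cn^{-1/2}$, an event that holds w.o.p.\ in the Poisson scheme also does so in the binomial scheme.

For a finite set $X$, let $G(X,t)$ be the graph joining the points at distance at most $t$, and let $K(X,t)$ be its number of components. Almost surely all distances in $\cP_n$ are distinct. A pair then belongs to the MST exactly when its endpoints are not connected by shorter edges. So the counting measure $\mu_n$ of the MST edge lengths satisfies $\mu_n((0,t])=M_n-K(\cP_n,t)$. Define
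\[
\wh F_n(t)=\frac{\mu_n((0,t])}{M_n-1},\qquad F_n(t)=\frac1n\,\E\mu_n((0,t]),
\]
with $\wh F_n=0$ if $M_n\le1$. The expectation defining $F_n$ is always taken in the Poisson scheme. Set
\[
Z_n(I)=\mu_n(I)-nF_n(I),\qquad Z_n(t)=Z_n((0,t]),\qquad \alpha_n(t)=\sqrt n\,\big(\wh F_n(t)-F_n(t)\big).
\]
For $M_n\ge2$ these are related by
\begin{equation}\label{E:alpha}
\alpha_n(t)=\frac{\sqrt n}{M_n-1}\big(Z_n(t)-F_n(t)(M_n-n-1)\big).
\end{equation}

The convergence of $F_n$ is classical, see \cite{P96,BGL}. Our first result replaces Bahadur's smoothness hypothesis.

\begin{theorem}[Regularity of the density]\label{T:density}
The function $F_n$ has a density $f_n$, and there is a distribution function $F$ with a positive density $f$ on $(0,\infty)$ such that the following holds. For every compact interval $T\subset(0,\infty)$, all large $n$ and all $s,t\in T$,
\begin{align}
c\le f_n(t)\le C,\qquad |f_n(t)-f_n(s)|&\le C|t-s|\log\log n,\label{E:Lip}\\
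|F_n(t)-F(t)|+|f_n(t)-f(t)|&\le Cn^{-1/(5d)}.\label{E:bias}
\end{align}
Moreover, $|f(t)-f(s)|\le C|t-s|\log\log(1/|t-s|)$ if $0<|t-s|\le e^{-3}$.
\end{theorem}

The next statement is auxiliary and identifies the constants in the main theorem. For constant $g$, the finite-dimensional convergence is due to Penrose \cite{P05}. Laws of the iterated logarithm under exponential stabilization are in \cite{Kr,KrLIL}.

\begin{proposition}[The empirical process]\label{P:emp}
Let $T\subset(0,\infty)$ be a compact interval.
\begin{itemize}
\item[(i)] In either scheme, $\alpha_n$ converges weakly in the Skorokhod space over $T$ to a continuous centered Gaussian process $\G$, which depends on the scheme. Its variance $\sigma^2(t)$ is positive.
\item[(ii)] In the nested scheme, for each $t\in T$, almost surely
\[
\limsup_{n\to\infty}\frac{\pm\alpha_n(t)}{\sqrt{2\log\log n}}=\sigma(t),\qquad
\limsup_{n\to\infty}\frac{\sup_T|\alpha_n|}{\sqrt{2\log\log n}}=\sup_T\sigma .
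\]
\end{itemize}
\end{proposition}

For $p\in(0,1)$, let $\wh\psi_{p,n}$, $\psi_{p,n}$ and $\psi_p$ be the $p$-quantiles of $\wh F_n$, $F_n$ and $F$. Thus $\wh\psi_{p,n}$ is the length of the $\lceil p(M_n-1)\rceil$-th shortest edge of the tree. The remainder $R_n(p)$ is defined by
\begin{equation}\label{E:rem}
\wh\psi_{p,n}=\psi_{p,n}+\frac{p-\wh F_n(\psi_{p,n})}{f_n(\psi_{p,n})}+R_n(p).
\end{equation}
We center at the deterministic quantile $\psi_{p,n}$, because the boundary of $W_n$ causes a bias that need not be negligible. In \cite{Kr} this bias is removed by discarding a boundary layer of logarithmic width, a step that requires exponential stabilization.

\section{Main results}\label{S3}

Fix $0<p_0<p_1<1$. Suprema over $p$ are taken over $[p_0,p_1]$. Put
\[
A_n=\sup_p|\alpha_n(\psi_p)|,\qquad S_n=\frac{n^{3/4}}{(\log n)^{1/2}}\,\sup_p f(\psi_p)|R_n(p)| .
\]

\begin{theorem}[Bahadur--Kiefer laws]\label{T:main}
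Let $d\ge2$. Statements (i)--(iii) hold in both schemes.
\begin{itemize}
\item[(i)] However the samples for different $n$ are coupled, almost surely
\[
\sup_p|R_n(p)|=O\big(n^{-3/4}(\log n)^{3/4}\big).
\]
\item[(ii)] $S_n/A_n^{1/2}\to1$ in probability. In particular, $S_n\Rightarrow\sup_p|\G(\psi_p)|^{1/2}$.
\item[(iii)] For each $p$, with a standard Gaussian variable $\cN$ independent of $\G$,
\[
\big(\alpha_n(\psi_p),\ n^{3/4}f(\psi_p)R_n(p)\big)\Rightarrow\big(\G(\psi_p),\ |\G(\psi_p)|^{1/2}\cN\big).
\]
\item[(iv)] In the nested scheme, almost surely
\[
\limsup_{n\to\infty}\frac{S_n}{(\log\log n)^{1/4}}=\Big(2\sup_p\sigma^2(\psi_p)\Big)^{1/4}.
\]
\end{itemize}
\end{theorem}

Thus the dependence between the edges enters the remainder only through the first-order limit $\G$, and the percolation threshold leaves no trace at the order $n^{-3/4}$. We do not treat the almost sure constant for a fixed $p$, nor persistent homology in positive degrees.

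\subsection{The local structure of the edge lengths}

Theorem~\ref{T:main} is deduced from a coupling. Let $T\subset(0,\infty)$ be a compact interval and put
\[
\delta=n^{-1/4-1/(128d)},\qquad\gamma=\frac1{200d}.
\]
A \emph{block} is an interval $(a,a+3\delta]\subset T$, and its \emph{core} is $(a+\delta,a+2\delta]$.

\begin{theorem}[Local Poisson coupling]\label{T:coupling}
Take one block, or two blocks with disjoint closures. Let $a_*$ be the leftmost endpoint and $\cJ^\circ$ the union of the cores. In either scheme, an extension of the probability space carries a Poisson process $\Pi$ on $\cJ^\circ$ with intensity $nf_n$, independent of $(M_n,\mu_n((0,a_*]))$, such that w.o.p.
\begin{equation}\label{E:coupling}
|\mu_n(I)-\Pi(I)|\le n^{3/4-\gamma}|I|+(\log n)^4\quad\text{for all intervals }I\subseteq\cJ^\circ .
\end{equation}
Moreover, for each interval $I\subseteq\cJ^\circ$, the restrictions of $\mu_n$ and $\Pi$ to $I$ differ with probability at most $n^{3/4-\gamma}|I|+\eps_n$. These bounds are uniform in the positions of the blocks.
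\end{theorem}

The remainder \eqref{E:rem} is governed by intervals of length about $n^{-1/2}$. On these, $\Pi$ fluctuates by $n^{1/4}$, while the error in \eqref{E:coupling} is about $n^{1/4-\gamma}$.

\section{Applications}\label{Section4}\label{S4}

\begin{cor}[The quantile process]
In either scheme, $\sqrt n(\wh\psi_{p,n}-\psi_{p,n})$ converges weakly, as a process in $p\in[p_0,p_1]$, to $-\G(\psi_p)/f(\psi_p)$. In the nested scheme, for each $p$,
\[
\limsup_{n\to\infty}\frac{\pm\sqrt n\,(\wh\psi_{p,n}-\psi_{p,n})}{\sqrt{2\log\log n}}=\frac{\sigma(\psi_p)}{f(\psi_p)}\quad a.s.
\]
\end{cor}

\begin{proof}
Combine \eqref{E:rem}, Theorem~\ref{T:main}(i) and Proposition~\ref{P:emp}. By \eqref{E:bias} and \eqref{E:amod} below, $\alpha_n(\psi_{p,n})$ may be replaced by $\alpha_n(\psi_p)$.
\end{proof}

\begin{cor}[Spacings]
In either scheme and for every $t>0$, the points $nf(t)(\ell-t)$, where $\ell$ runs through the MST edge lengths, converge in law to a Poisson process of unit intensity on $\R$.
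\end{cor}

\begin{proof}
Apply the last bound of Theorem~\ref{T:coupling} to $I=[t-L/n,t+L/n]$ with $L$ fixed, and use Theorem~\ref{T:density}.
\end{proof}

Finally, let $k(\lambda)$ be the number of components per unit volume of the graph joining points at distance at most one in a Poisson process of intensity $\lambda$ on $\R^d$. This is the free energy of continuum percolation. Its lattice analogue is continuously differentiable in all dimensions \cite{AKN} and twice so in the plane \cite[Chapter 9]{Ke}.

\begin{cor}[The percolation free energy]
In every dimension and on every compact subset of $(0,\infty)$, for small $w>0$,
\[
|k'(\lambda+w)-k'(\lambda)|\le Cw\log\log(1/w).
\]
\end{cor}

\begin{proof}
For $g\equiv1$, scaling gives $k(\lambda)=\lambda(1-F(\lambda^{1/d}))$. Now apply Theorem~\ref{T:density}.
\end{proof}

In particular, a singularity $|\lambda-\lambda_c|^{2-\alpha}$ with a specific heat exponent $\alpha>0$ cannot occur. We do not know how to remove the factor $\log\log(1/w)$.

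\section{Proofs of the results in Section~\ref{S2}}\label{S5}

Fix $T=[t_0,t_1]$ with $0<t_0<t_1$, and let $n$ be large. We work in the Poisson scheme unless stated otherwise. Let $c_x(X,t)$ be the number of components of $G(X,t)$ that meet $B(x,t)$. Points of different components are more than $t$ apart, so
\begin{equation}\label{E:addone}
D_xK(X,t)=1-c_x(X,t),\qquad 0\le c_x(X,t)\le3^d .
\end{equation}

\subsection{Estimates for the components}

Let $Q\subseteq W_n$ be a cube of side $R$, with $R^d\ge16$, and let $t\le t_1$. Sums over $A$ run through the vertex sets of the components of $G(\cP_n\cap Q,t)$. Put
\[
h(A)=\#A-\rho\Big(Q\cap\bigcup_{x\in A}B(x,t)\Big).
\]
Then $|h(A)|\le C_0\#A$ for a constant $C_0\ge1$. Let $\E_\lambda$ refer to the intensity $\lambda\rho$. A finite connected set is a component when no further point lies within distance $t$ of it. Hence the Mecke formula gives, for $0\le\phi(A)\le\#A$,
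\begin{equation}\label{E:tilt}
\E_\lambda\sum_A\phi(A)=\E\sum_A\phi(A)\,\lambda^{\#A}e^{(1-\lambda)(\#A-h(A))}.
\end{equation}
Write $K_\phi=\sum_A\phi(A)$. Differentiating \eqref{E:tilt} at $\lambda=1$ and using Lemma~\ref{L:calc}(a), we obtain
\begin{equation}\label{E:der}
\int_Q\E D_xK_\phi\,d\rho=\E\sum_A\phi(A)h(A),\qquad
\int_{Q^2}\E D^2_{x,z}K_\phi\,d\rho^2=\E\sum_A\phi(A)\big(h(A)^2-\#A\big).
\end{equation}

\begin{lemma}\label{L:AKN}
$\E\sum_Ah(A)^2\le C|Q|\log\log|Q|$.
\end{lemma}

\begin{proof}
Define a probability law on finite sets by $\mathbb Q[\phi]=\rho(Q)^{-1}\E\sum_A\#A\,\phi(A)$. We must show that $\mathbb Q[h^2/\#A]\le C\log\log|Q|$. Take $\phi(A)=\#A$ and $\lambda=1+s$ in \eqref{E:tilt}, with $|s|\le1/2$. Since $\log(1+s)\ge s-s^2$,
\[
\mathbb Q\big[e^{sh-s^2\#A}\big]\le 3/2.
\]
Consider the event $\{2^j\le\#A<2^{j+1},\ |h|\ge y\sqrt{\#A}\}$. It is empty unless $y\le C_02^{(j+1)/2}$. In that case $s=\pm y2^{-j/2}/(4C_0)$ is admissible, and Markov's inequality bounds its probability by $3e^{-y^2/(8C_0)}$. Summing over $j$ gives
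\[
\mathbb Q\big(h^2/\#A\ge u,\ \#A\le|Q|^2\big)\le C\log|Q|\;e^{-u/(8C_0)} .
\]
So these components contribute at most $C\log\log|Q|$ to the mean. With $N=\#(\cP_n\cap Q)$, the larger components contribute at most $C_0^2\,\E[N^2\1{N>|Q|^2}]\le C$ to $\E\sum_Ah(A)^2$.
\end{proof}

A \emph{boundary component} is a component of $G(\cP_n\cap Q,t)$ with a point within distance $t_1$ of $\partial Q$. Let $b_x$ be the number of boundary components that meet $B(x,t)$. Call $x\in Q$ \emph{$t$-regular} if its distance from $\partial Q$ exceeds $t_1$ and $b_x\le1$. Points outside $Q$ can only join boundary components. Therefore
\begin{equation}\label{E:regular}
c_x(X,t)=c_x(\cP_n\cap Q,t)\quad\text{if $x$ is $t$-regular and $X\cap Q=\cP_n\cap Q$.}
\end{equation}

\begin{lemma}\label{L:twoarm}
The expected volume of the set of points of $Q$ that are not $t$-regular is at most $CR^{d-1/3}$.
\end{lemma}

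\begin{proof}
Let $K_\partial$ count the boundary components, so that $\E K_\partial\le CR^{d-1}$. On the set $Q^\circ$ of points at distance more than $t_1$ from $\partial Q$ we have $D_xK_\partial=-(b_x-1)_+$. Elsewhere $D_xK_\partial\le1$. By \eqref{E:der}, the Cauchy--Schwarz inequality and Lemma~\ref{L:AKN},
\[
\int_{Q^\circ}\E(b_x-1)_+\,d\rho\le CR^{d-1}+(\E K_\partial)^{1/2}\Big(\E\sum_Ah(A)^2\Big)^{1/2}\le CR^{d-1/3}.\qedhere
\]
\end{proof}

For $x,z\in W_n$, let $E^r_t(x,z)$ be the event that at least two components of $G(\cP_n,t)$ each meet both $B(x,r)$ and $B(z,r)$.

\begin{lemma}\label{L:shared}
For $r=2t_1$ and $t\in T$, we have $\int_{W_n^2}\p(E_t^r(x,z))\,dx\,dz\le Cn\log\log n$.
\end{lemma}

\begin{proof}
We first treat the radius $t$ in place of $r$. If $|x-z|>t$ and exactly $j$ components meet both $B(x,t)$ and $B(z,t)$, then $D^2_{x,z}K=(j-1)_+$. For all $x,z$, the variable $D^2_{x,z}K$ is bounded by \eqref{E:addone}. So \eqref{E:der} with $Q=W_n$ and $\phi=1$, together with Lemma~\ref{L:AKN}, gives
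\begin{equation}\label{E:contact}
\int_{W_n^2}\p(E_t^t(x,z))\,dx\,dz\le Cn\log\log n .
\end{equation}

Now cut $W_n$ into congruent cubic cells $\Lambda$ with diameter in $[t_0/4,t_0/2]$. Points in touching cells are within distance $t_0$. Let $\xi_\Lambda$ be uniform in $\Lambda$, independently of everything else. Let $\mathcal L_x$ be the family of cells that meet $B(x,r)\cap W_n$. It has bounded size and a connected union. So if all its cells are occupied, all points in them lie in one component. The pairs with $|x-z|\le6t_1$ contribute $O(n)$ to the integral, and for the other pairs $\mathcal L_x$ and $\mathcal L_z$ are disjoint.

Suppose that two components $A,A'$ realize $E^r_t(x,z)$. Add the points $\xi_\Lambda$ of the empty cells of $\mathcal L_x$ one at a time. At some step a point $\xi_{\Lambda_1}$ would connect $A$ with $A'$, and we stop just before adding it. Continue in the same way with $\mathcal L_z$, stopping just before a point $\xi_{\Lambda_2}$. Let $\mathcal I$ be the set of cells that have been filled. In the enlarged configuration, $A$ and $A'$ lie in different components, and both components meet $B(\xi_{\Lambda_1},t)$ and $B(\xi_{\Lambda_2},t)$.

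There are boundedly many choices of $(\mathcal I,\Lambda_1,\Lambda_2)$. Fix one. On the event that the cells in $\mathcal I$ are empty, the law of $\cP_n\cup\{\xi_\Lambda:\Lambda\in\mathcal I\}$ has a density at most $\prod_{\Lambda\in\mathcal I}(|\Lambda|\min g)^{-1}\le C$ with respect to the law of $\cP_n$. This configuration is also independent of $\xi_{\Lambda_1}$ and $\xi_{\Lambda_2}$. Hence
\[
\p(E^r_t(x,z))\le C\sum_{\Lambda_1\in\mathcal L_x}\sum_{\Lambda_2\in\mathcal L_z}\int_{\Lambda_1}\int_{\Lambda_2}\p(E^t_t(x',z'))\,dz'\,dx'.
\]
Integrating over $x,z$ and using \eqref{E:contact} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:density}]
Let $q_t(x,y)$ be the probability that no component of $G(\cP_n,t)$ meets both $B(x,t)$ and $B(y,t)$. By the Mecke formula, $F_n$ has the density
\begin{equation}\label{E:fn}
f_n(t)=\frac{t^{d-1}}{2n}\int_{W_n}\int_{\mathbb S^{d-1}}\rho(x)\rho(x+t\theta)\,q_t(x,x+t\theta)\,d\theta\,dx .
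\end{equation}
So $f_n(t)\le Ct^{d-1}$ for all $t>0$. Since $q_t(x,y)\ge\p(\cP_n\cap B(x,t)=\emptyset)$, we also have $f_n\ge c$ on $T$.

\emph{Step 1: the Lipschitz bound.} Let $s<t$ in $T$. Replacing $t$ by $s$ in the factor $t^{d-1}\rho(x+t\theta)$ changes \eqref{E:fn} by $O(t-s)$. Here we use that the set of $x$ for which exactly one of $x+s\theta$ and $x+t\theta$ lies in $W_n$ has volume $O(n(t-s))$.

Except on an event of probability $O(t-s)$, the balls $B(x,s)$ and $B(x,t)$ contain the same points of $\cP_n$, and so do $B(x+s\theta,s)$ and $B(x+t\theta,t)$. Consequently,
\[
|q_t(x,x+t\theta)-q_s(x,x+s\theta)|\le C(t-s)+\pi(x),
\]
where $\pi(x)$ is the probability that two points of $\cP_n\cap B(x,2t_1)$ are connected in $G(\cP_n,t)$ but not in $G(\cP_n,s)$.

On that event, some pair $\{z,z'\}$ of length $\ell\in(s,t]$ joins two components of the graph of shorter edges, both of which meet $B(x,2t_1)$. If $|z-x|>3t_1$, then $z$ and $z'$ lie outside this ball. Each of the two components contains a path from the ball to a neighbor of $z$ or of $z'$, respectively. Hence the configuration with $z$ and $z'$ deleted lies in $E_\ell^{2t_1}(x,z)$. The Mecke formula yields
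\[
\pi(x)\le C\int_s^t\Big(1+\int_{W_n}\p\big(E_\ell^{2t_1}(x,z)\big)\,dz\Big)d\ell .
\]
Integrating over $x$ and applying Lemma~\ref{L:shared} proves \eqref{E:Lip}.

\emph{Step 2: the limit.} Cut a cube into cubes of side $R$ and delete the edges between them. This increases the number of components by at most the number of points within distance $t_1$ of their faces. Together with \eqref{E:addone}, this shows that the expected number of components per unit volume in a cube of side $R$, at constant intensity $\lambda$, is $k_t(\lambda)+O(1/R)$ for some Lipschitz function $k_t$. The constants are uniform for $t\le t_1$ and bounded $\lambda$.

On a cube of side $R$ in $W_n$, the intensity varies by $O(Rn^{-1/d})$. With $F(t)=1-\int_{W_1}k_t(g(y))\,dy$ and $R\asymp n^{1/(2d)}$ we get
\[
|F_n(t)-F(t)|\le C\big(R^{-1}+Rn^{-1/d}\big)\le Cn^{-1/(2d)}.
\]
The bound $f_n(t)\le Ct^{d-1}$ gives $F(0+)=0$. A packing argument gives $k_t\le Ct^{-d}$ for all $t$, so $F(\infty)=1$.

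For $n\le n'\le2n$, compare $f_n$ and $f_{n'}$ with their difference quotients of step $n^{-1/(4d)}$. By \eqref{E:Lip} on a slightly larger interval, $|f_n-f_{n'}|\le Cn^{-1/(5d)}$ on $T$. Summing over dyadic scales shows that $f_n$ converges to $f=F'$, and that \eqref{E:bias} holds. The modulus of $f$ follows from \eqref{E:Lip} and \eqref{E:bias} with $n\asymp|t-s|^{-5d}$.
\end{proof}

\subsection{A crude modulus of continuity}

\begin{lemma}\label{L:crude}
Let $\kappa=1/(16d)$ and $1\le u\le(\log n)^2$. With probability at least $1-Ce^{-u}-\eps_n$,
\[
|Z_n(t)-Z_n(s)|\le C\sqrt{nu}\,w^\kappa\quad\text{for all }w\in[1/n,1]\text{ and }s,t\in[0,t_1]\text{ with }|t-s|\le t_1w .
\]
In the nested scheme, if $n$ is a power of two, the same bound holds simultaneously for $|Z_m(t)-Z_{m'}(s)|$ and $|(M_m-m)-(M_{m'}-m')|$, where $n/2\le m,m'\le n$ and $|m-m'|\le wn$.
\end{lemma}

\begin{proof}
Fix $w\ge1/(2n)$ and $I=(s,t]$ with $|I|\le t_1w$. Partition $W_n$ into cubes $Q$ of side $R\asymp w^{-1/(2d)}$, with $R^d\ge16$. Suppose that $x\in Q$ is $s$-regular and that no two points of $(\cP_n\cap Q)\cup\{x\}$ have their distance in $I$. Then $x$ is also $t$-regular, and $D_xZ_n(I)=0$ by \eqref{E:addone} and \eqref{E:regular}.

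Let $\zeta_Q$ be the volume of the remaining points of $Q$. These variables are independent and at most $R^d$. By Lemma~\ref{L:twoarm},
\[
\E\zeta_Q\le CR^d\big(R^{-1/3}+R^dw\big)\le CR^dw^{1/(6d)}.
\]
Since $nw^{1/(6d)}/R^d\ge cn^{1/3}$, Chernoff's bound shows that w.o.p.
\begin{equation}\label{E:V}
\int(D_xZ_n(I))^2\,d\rho\le C\sum_Q\zeta_Q\le Cnw^{1/(6d)} .
\end{equation}
In the nested scheme let $m\le m'\le m+wn$ and partition $W_m$. The add-one cost of $Z_{m'}(t)-Z_m(t)$ vanishes at the $t$-regular points and outside $W_{m'}$, and $|W_{m'}\setminus W_m|\le wn$. So \eqref{E:V} holds for this functional too. It holds trivially for $M_{m'}-M_m$.

Take $w=2^{-j}$ with $0\le j\le\lceil\log_2n\rceil$. By Lemma~\ref{L:conc}, for a suitable $C$, each of these increments exceeds $C\sqrt{n2^{-j/(6d)}(j+u)}$ with probability at most $2e^{-3(j+u)}+\eps_n$. The $j$-th dyadic grid in $t$, or in $(m,t)$, has $O(4^j)$ pairs of neighbors. A union bound and dyadic chaining prove the claim on the finest grid, because
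\[
\sum_{i\ge j}2^{-i/(12d)}\sqrt{i+u}\le C\sqrt u\,2^{-j\kappa}.
\]
Between grid points we use that $\mu_n((0,t])$ is monotone and $f_n\le C$.
\end{proof}

Taking $u=(\log n)^2$ and using \eqref{E:alpha}, we find that w.o.p., in both schemes,
\begin{equation}\label{E:amod}
\sup_T|\alpha_n|\le C\log n,\qquad |\alpha_n(t)-\alpha_n(s)|\le C\big(|t-s|+1/n\big)^\kappa\log n\quad(s,t\in T).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:emp}]
\emph{Step 1: the Poisson scheme.} Fix $R$ and partition $W_n$ into congruent cubes $Q$ whose side tends to $R$. Let $Z_Q(t)$ be the centered version of $\#(\cP_n\cap Q)-K(\cP_n\cap Q,t)$. The add-one cost of $Z_n(t)-\sum_QZ_Q(t)$ is bounded and vanishes at the $t$-regular points. The Poincar\'e inequality and Lemma~\ref{L:twoarm} give
\begin{equation}\label{E:blocks}
\V\Big(Z_n(t)-\sum_QZ_Q(t)\Big)\le CnR^{-1/3}.
\end{equation}
Different cubes are independent, and all moments of their point counts are bounded. The process in the cube containing $n^{1/d}y$ converges in total variation, after a translation, to one of constant intensity $g(y)$. So the normalized covariances of $(\sum_QZ_Q,M_n-n)$ converge, and Lyapunov's theorem applies.

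Letting $R\to\infty$ in \eqref{E:blocks}, we see that the finite-dimensional distributions and the covariances of $n^{-1/2}(Z_n,M_n-n)$ converge to those of a centered Gaussian pair $(\mathbb Z,\cN_0)$. Lemma~\ref{L:crude} with fixed $u$ gives tightness and the continuity of $\mathbb Z$. By \eqref{E:alpha}, $\alpha_n\Rightarrow\mathbb Z-F\cN_0$.

\emph{Step 2: the binomial scheme.} Adding a point changes $Z_n$ by at most $3^d$ in the supremum norm. So the laws of $n^{-1/2}Z_n$ given $M_n=n$ and given $0\le M_n-n\le\eps\sqrt n$ can be coupled within distance $3^d\eps$. The second law converges to that of $\mathbb Z$ given $0\le\cN_0\le\eps$. Letting $\eps\to0$ gives $\alpha_n\Rightarrow\mathbb Z-\operatorname{Cov}(\mathbb Z,\cN_0)\cN_0$.

\emph{Step 3: positivity.} In both schemes, $\sigma^2(t)$ is the limit of $n^{-1}\V(K(\cP_n,t)-bM_n)$ for some constant $b$, computed in the Poisson scheme. Let $x$ be at distance at least $2t_1$ from $\partial W_n$, and put $y=x+t\theta$ and $y^\pm=x+(t\pm r)\theta$. Except on an event of probability $O(r)$, the points $y,y^+,y^-$ have the same neighbors in $\cP_n$. Hence
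\[
\E D^2_{x,y^+}K-\E D^2_{x,y^-}K=q_t(x,y)+O(r)\ge c\qquad(0<r\le r_0)
\]
for a small constant $r_0$. It follows that $\iint(\E D^2_{x,z}K)^2\,d\rho^2\ge cn$. As $D^2M_n=0$, Lemma~\ref{L:calc}(b) gives $\sigma^2(t)>0$.

\emph{Step 4: the nested scheme.} Put $Y_n(t)=Z_n(t)-F(t)(M_n-n)$. By \eqref{E:alpha} and \eqref{E:bias}, almost surely $\sqrt n\,\alpha_n=Y_n+o(\sqrt n)$ uniformly on $T$. Apply Lemma~\ref{L:crude} with $n=2^k$ and $u=2\log k$, and use the Borel--Cantelli lemma. Almost surely, for large $k$, the oscillation of $Y_m(t)$ on $[2^{k-1},2^k]\times T$ at the relative mesh $2^{-j}$ is at most $C2^{-j\kappa}\sqrt{2^k\log k}$. It therefore suffices to prove the first assertion of (ii) for fixed $t$ and $j$, along the sequence $\mathcal S$ of the multiples of $2^{k-j}$ in $[2^{k-1},2^k]$, $k\ge j$.

Tile $\R^d$ by cubes $Q$ of side $R$. Let $Y_Q$ be the centered version of $(1-F(t))\#(\cP\cap Q)-K(\cP\cap Q,t)$. These variables are independent and identically distributed, with variance $R^d\sigma_R^2$. By \eqref{E:blocks}, $\sigma_R\to\sigma(t)$ as $R\to\infty$. As in \eqref{E:V}, the functional $Y_n'=Y_n(t)-\sum_{Q\subseteq W_n}Y_Q$ satisfies $\int(D_xY'_n)^2dx\le CnR^{-1/3}$ w.o.p. By Lemma~\ref{L:conc},
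\[
\p\big(|Y_n'|\ge CR^{-1/6}\sqrt{n\log\log n}\big)\le C(\log n)^{-2}
\]
for large $n$, and this is summable along $\mathcal S$. The sums $\sum_{Q\subseteq W_n}Y_Q$ are partial sums of one sequence. The Hartman--Wintner law holds with the same constant along subsequences whose consecutive ratios are bounded \cite{Gut}. Letting $R\to\infty$ finishes the proof.
\end{proof}

\section{Proofs of the results in Section~\ref{S3}}\label{S6}

\subsection{The coupling}

\begin{proof}[Proof of Theorem~\ref{T:coupling}]
Let $\cJ$ be the union of the blocks. Label the points $x_1,\dots,x_{M_n}$ so that, given $M_n$, they are independent with density $\rho/n$. The construction is conditional on $M_n$, and so applies to both schemes.

\emph{Step 1: free pairs.} A pair $e=(i,j)$ with $i<j$ is a \emph{candidate} if $r_e=|x_i-x_j|\in\cJ$. Let $J_e$ be the block containing $r_e$ and let $\theta_e=(x_j-x_i)/r_e$. The \emph{segment} of $e$ is $\{x_i+r\theta_e:r\in\overline{J_e}\}$. Let $\Gamma_j$ be the union of $\{x_j\}$ and the segments of all candidates with larger index $j$. Then $\Gamma_j\subseteq B(x_j,3\delta)$. Call a candidate $(i,j)$ \emph{free} if its segment lies in $W_n$ and
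\begin{equation}\label{E:free}
|y-y'|\notin\overline\cJ\quad\text{for all }y\in\Gamma_i\cup\Gamma_j,\ y'\in\Gamma_k,\ k\ne i,j .
\end{equation}
A free pair shares no index with another candidate.

Slide the second point of every free pair along its segment, changing $r_e$ continuously to any value in $J_e$. Each point stays in its set $\Gamma$. By \eqref{E:free}, a distance that changes, other than the $r_e$ themselves, stays in one component of $\R\setminus\overline\cJ$. Hence the candidates, their segments and the sets $\Gamma_k$ are unchanged, and so is the set of free pairs.

Let $\cG$ be generated by $M_n$, the set of free pairs, their blocks and directions, and all points that do not slide. Use polar coordinates for the sliding points. By the invariance just shown, given $\cG$, the lengths $r_e$ of the free pairs are independent, with densities proportional to $r^{d-1}\rho(x_i+r\theta_e)$ on $J_e$. These densities are constant up to a factor $1+O(\delta)$. For $s\in\overline\cJ$, the labelled graph $G(\cP_n,s)$ is determined by $\cG$ and the set of free pairs with $r_e\le s$. In particular, $\mu_n((0,a_*])$ is $\cG$-measurable.

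\emph{Step 2: few candidates are not free.} Consider a candidate that is not free. Either it has an endpoint within $3\delta$ of $\partial W_n$, or there is a third point whose distance from one of its endpoints is within $6\delta$ of $\cJ$. In either scheme, the expected number of such pairs with length in an interval $I$ is at most $Cn\delta|I|$. Apply Lemma~\ref{L:count} to intervals of length $1/(n\delta)$. W.o.p., for all intervals $I\subseteq\cJ$,
\begin{equation}\label{E:nonfree}
\#\{\text{candidates with length in $I$ that are not free}\}\le C(n\delta|I|+1)(\log n)^3 .
\end{equation}
By the same lemma, w.o.p.\ there are at most $Cn\delta(\log n)^3$ candidates in total.

\emph{Step 3: the intensity.} Let $\nu$ be the counting measure of the lengths of the free pairs that belong to the MST. Let $\cF_s$ be generated by $\cG$ and the events $\{r_e\le s'\}$, for $s'\le s$ and $e$ free. Let $\chi_e(s)$ be the indicator that the endpoints of $e$ are not connected by edges shorter than $s$. It is predictable and nonincreasing in $s$, and $e$ belongs to the MST if and only if $\chi_e(r_e)=1$.

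Fix one of the blocks, $J=(a,b]$ with $b=a+3\delta$. The hazard rate $\lambda_e(s)$ of $r_e$ on $J$ is $(1+O(\delta))/(b-s)$. So on $J$ the process $\nu$ has the $(\cF_s)$-intensity
\begin{equation}\label{E:int}
\lambda(s)=\sum_e\1{r_e\ge s}\chi_e(s)\lambda_e(s)=(1+O(\delta))\frac{Y(s)}{b-s},\qquad Y(s)=\sum_e\1{r_e\ge s}\chi_e(s),
\end{equation}
where the sums run through the free pairs with $J_e=J$. The monotonicity of $\chi_e$ gives
\begin{equation}\label{E:mono}
Y(s)\ge\nu([s,b]),\qquad Y(s)\ge Y(s')+\nu([s,s'))\qquad(a<s\le s'\le b).
\end{equation}

Put $m=nf_n(a)$ and $\cE=n\delta^2(\log n)^4$. The choice of $\delta$ ensures that $\sqrt n\,\delta^\kappa\le n\delta^2$. By Lemma~\ref{L:crude}, \eqref{E:Lip} and \eqref{E:nonfree}, w.o.p.
\begin{equation}\label{E:coarse}
\big|\nu(I)-m|I|\big|\le\cE\quad\text{for all intervals }I\subseteq J .
\end{equation}
The integral $\int_a^{a+\delta}\lambda(s)\,ds$ is at most $C$ times the number of candidates, and $\sqrt{n\delta}\le n^{3/8}$ is polynomially smaller than $\cE$. So Lemma~\ref{L:mart}(a) gives, w.o.p.,
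\begin{equation}\label{E:comp}
\int_a^{a+\delta}\lambda(s)\,ds\le\nu((a,a+\delta])+\cE\le m\delta+2\cE .
\end{equation}

Assume \eqref{E:coarse} and \eqref{E:comp}. Let $s'$ be in the core and write $Y(s')=m(b-s')+\beta$. The first inequality in \eqref{E:mono} gives $\beta\ge-\cE$. The second gives
\[
Y(s)\ge m(b-s)+\beta-\cE\qquad(a<s\le a+\delta).
\]
If $\beta\ge\cE$, then \eqref{E:int} implies
\[
\int_a^{a+\delta}\lambda(s)\,ds\ge(1-C\delta)\Big(m\delta+\frac{\beta-\cE}{3}\Big).
\]
Comparing with \eqref{E:comp} and using $m\delta^2\le\cE$, we obtain $\beta\le C\cE$. Thus $|\beta|\le C\cE$ in all cases. As $b-s'\ge\delta$, it follows from \eqref{E:int} and \eqref{E:Lip} that w.o.p.
\begin{equation}\label{E:rate}
\sup_{s\in\cJ^\circ}|\lambda(s)-nf_n(s)|\le\Delta,\qquad\Delta=Cn\delta(\log n)^4 .
\end{equation}

\emph{Step 4: embedding.} By Lemma~\ref{L:mart}(b), there is a Poisson process $\Xi$ of unit intensity on $\cJ^\circ\times\R_+$, independent of $\cG$, with $\nu(I)=\Xi(\{(s,z):s\in I,\ z\le\lambda(s)\})$. Define
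\[
\Pi(I)=\Xi(\{s\in I,\ z\le nf_n(s)\}),\qquad \Pi'(I)=\Xi(\{s\in I,\ |z-nf_n(s)|\le\Delta\}).
\]
On the event \eqref{E:rate}, the measures $\nu$ and $\Pi$ differ only at points of $\Pi'$, which is a Poisson process of intensity at most $2\Delta$. Cutting the cores into intervals of length $1/\Delta$ shows that w.o.p.\ $\Pi'(I)\le(\Delta|I|+2)\log n$ for all $I$. Together with \eqref{E:nonfree} this proves \eqref{E:coupling}, because $n\delta(\log n)^5=o(n^{3/4-\gamma})$.

For the last assertion, note that the expected number of points of $\Pi'$ and of non-free candidates in $I$ is at most $C\Delta|I|$.
\end{proof}

From now on, $T_0$ is a compact interval in the interior of $T$, and $w_\pm=n^{-1/2}(\log n)^{\pm2}$. The next lemma is needed only for Theorem~\ref{T:main}(iv).

\begin{lemma}\label{L:stable}
Consider the nested scheme and let $0<\eta<1/2$. There is $c>0$ such that, for $n\le n'\le n+n^{1-\eta}$, w.o.p.
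\[
|Z_{n'}(I)-Z_n(I)|\le n^{1/4-c}\quad\text{for all intervals $I\subseteq T_0$ with }F(I)\le w_+ .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:count}, w.o.p.\ each interval of a grid of mesh $1/n$ contains at most $C(\log n)^3$ distances between points of $\cP_{n'}$. So it suffices to treat a fixed $I$ with endpoints on this grid and $|I|\le Cw_+$. We may choose a block whose core contains $I$.

Carry out Steps 1--3 above for $\cP_{n'}$, with the value of $\delta$ belonging to $n$. Require in addition that the segment of a free pair avoid $\partial W_n$. Steps 1 and 2 are unaffected, and the set of indices of points in $W_n$ is now $\cG$-measurable. The free edges of the two trees form counting processes $\nu$ and $\nu'$ in the same filtration. Step 3 applies to each of them. So w.o.p.\ their intensities satisfy $|\lambda-nf_n|\le\Delta$ and $|\lambda'-n'f_{n'}|\le\Delta$ on the core.

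Let $\chi_e$ and $\chi_e'$ be the two indicators, with $\chi_e=0$ if $e$ is not contained in $W_n$. If $e$ is contained in $W_n$, then $\chi'_e\le\chi_e$. Hence $\nu'-\nu$ has jumps $\pm1$ at the total rate
\[
\sum_e\1{r_e\ge s}\,|\chi_e-\chi_e'|\,\lambda_e\le\lambda-\lambda'+\frac{C}{\delta}\,\#\{\text{candidates not contained in }W_n\}.
\]
By Lemma~\ref{L:count}, the last count is w.o.p.\ at most $Cn^{1-\eta}\delta(\log n)^3$. With \eqref{E:bias}, the total rate is therefore at most $n^{1-c'}$ for some $c'>0$.

By Lemma~\ref{L:mart}(a), w.o.p.\ $\nu'(I)-\nu(I)$ is within $n^{1/4-c'/3}$ of $\int_I(\lambda'-\lambda)$. This integral is within $2\Delta|I|$ of $n'F_{n'}(I)-nF_n(I)$. Finally, \eqref{E:nonfree} controls the edges that are not free.
\end{proof}

\subsection{The exact modulus of continuity}

Put $\omega_n(w)=\sup\{|Z_n(I)|:I\subseteq T_0\text{ an interval},\ F(I)\le w\}$.

\begin{proposition}\label{P:modulus}
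The following holds in both schemes.
\begin{itemize}
\item[(a)] Let $L>L'>1$. For large $n$ and all $w\in[w_-,w_+]$,
\[
\p\big(\omega_n(w)>\sqrt{Lnw\log n}\big)\le n^{(1-L')/2}.
\]
\item[(b)] For $\eps\in(0,1)$ there is $\eta>0$ such that the following event has probability $1-O(n^{-\eta})$. For all $w$ with $\eps\le\sqrt n\,w\le(\log n)^{3/2}$ and all intervals $T'\subseteq T_0$ with $|T'|\ge n^{-\eta}$,
\[
(1-\eps)\sqrt{nw\log n}\le\sup_{I\subseteq T',\,F(I)=w}|Z_n(I)|\le\omega_n(w)\le(1+\eps)\sqrt{nw\log n}.
\]
In the nested scheme, $\eta$ can be chosen so that almost surely this event holds for all large $n$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $w\in[w_-,w_+]$. On intervals of $F$-measure $O(w)$, the error in \eqref{E:coupling} is $o(n^{-\gamma/2}\sqrt{nw})$. Also, $F_n(I)=(1+o(1))F(I)$ uniformly in $I$, by \eqref{E:bias}.

(a) Fix a small $\vartheta>0$ and cut $T_0$ into pieces of $F$-measure $\vartheta w$. There are $n^{1/2+o(1)}$ pieces. Every $I$ with $F(I)\le w$ is a difference of two intervals that start at the same grid point and have $F$-measures at most $(1+\vartheta)w$ and $\vartheta w$. For each grid point, choose a core containing these intervals and apply Theorem~\ref{T:coupling}. For a Poisson process on an interval of total mean $m=n^{1/2+o(1)}$, Lemma~\ref{L:mart}(a) shows that the maximum of the absolute centered count exceeds $\sqrt{L''m\log n}$ with probability at most $n^{-L''/2+o(1)}$. Choose $L''\in(L',L)$ and then $\vartheta$ with $(\sqrt{1+\vartheta}+\sqrt\vartheta)^2L''<L$. A union bound proves (a).

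(b) Let $\eta=\min(\gamma,\eps)/8$. Fix $w\in[w_-,w_+]$ and an interval $T'\subseteq T_0$ of length $n^{-\eta}/3$. Place blocks in $T'$ with period $4\delta$, and fill their cores with disjoint intervals $I_1,\dots,I_N$ of $F$-measure $w$. Then $N=n^{1/2-\eta+o(1)}$. Put $y=\sqrt{(1-\eps)\log n}$ and
\[
E_i=\big\{Z_n(I_i)\ge y\sqrt{nF_n(I_i)}\big\}.
\]
Any two of the intervals lie in one block or in two blocks with disjoint closures. By Theorem~\ref{T:coupling}, we may replace their counts by independent Poisson variables, at the cost of changing $y$ by $n^{-\gamma/2}$ and the probabilities by $\eps_n$. Let $\bar\Phi(y)=\p(\cN>y)=n^{-(1-\eps)/2+o(1)}$. Lemma~\ref{L:mart}(c) gives, for $i\ne j$,
\[
\p(E_i)=\bar\Phi(y)\big(1+O(n^{-\gamma/3})\big),\qquad\p(E_i\cap E_j)=\bar\Phi(y)^2\big(1+O(n^{-\gamma/3})\big).
\]
By Chebyshev's inequality, the probability that no $E_i$ occurs is at most
\[
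O(n^{-\gamma/3})+n^{\eta-\eps/2+o(1)}=O(n^{-5\eta/2}).
\]
Take a union bound over $O(n^\eta)$ consecutive intervals $T'$ and over the at most $(\log n)^4$ multiples $w$ of $w_-$ in $[w_-,w_+]$. For these $w$, also apply (a) with $L=1+\eps$ and $L'=1+\eps/2$. A general $w$ is rounded up to a multiple of $w_-$. By (a) with $L=8$, shortening an interval by $F$-measure at most $w_-$ changes $Z_n$ by $o(n^{1/4})$, outside an event of probability $n^{-3}$. This proves the first assertion of (b).

In the nested scheme, apply this assertion with $\eps/2$ and its exponent $\eta$ along $n_k=\lceil k^{2/\eta}\rceil$. By the Borel--Cantelli lemma, the event holds for all large $k$. We have $n_{k+1}-n_k\le n_k^{1-\eta/3}$ for large $k$. So Lemma~\ref{L:stable} transfers the bounds to all $n\in[n_k,n_{k+1}]$, with $\eps$ and $\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Choose $T_0$ so that its interior contains $[\psi_{p_0},\psi_{p_1}]$. Abbreviate $\psi=\psi_{p,n}$ and $\wh\psi=\wh\psi_{p,n}$. All estimates below are uniform in $p$.

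By \eqref{E:bias}, $|\psi-\psi_p|\le Cn^{-1/(5d)}$. By \eqref{E:amod} and $f_n\ge c$, w.o.p.\ $|\wh\psi-\psi|\le Cn^{-1/2}\log n$. The edge lengths are distinct, so w.o.p.\ $\wh F_n(\wh\psi)=p+O(1/n)$, and hence
\begin{equation}\label{E:shift}
F_n(\wh\psi)-F_n(\psi)=-n^{-1/2}\alpha_n(\wh\psi)+O(1/n).
\end{equation}
By \eqref{E:Lip}, the left-hand side equals $f_n(\psi)(\wh\psi-\psi)+O(n^{-1}(\log n)^3)$. Inserting this in \eqref{E:rem} and using \eqref{E:alpha} gives, w.o.p.,
\begin{align}
nf_n(\psi)R_n(p)&=\sqrt n\big(\alpha_n(\psi)-\alpha_n(\wh\psi)\big)+O((\log n)^3)\notag\\
&=Z_n(\psi)-Z_n(\wh\psi)+O((\log n)^3).\label{E:R}
\end{align}
From \eqref{E:shift}, \eqref{E:bias} and \eqref{E:amod} we also get, w.o.p.\ and for some $c>0$,
\[
F(\wh\psi)-F(\psi)=-n^{-1/2}\alpha_n(\psi_p)+O(n^{-1/2-c}).
\]
Define $\psi^u$ by $F(\psi^u)=F(\psi)-n^{-1/2}u$. By Proposition~\ref{P:modulus}(a), $\omega_n(w_-)\le Cn^{1/4}(\log n)^{-1/2}$ with probability at least $1-n^{-3}$. So, for each fixed $c'>0$, with probability $1-O(n^{-3})$,
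\begin{equation}\label{E:key}
n^{3/4}f_n(\psi)R_n(p)=n^{-1/4}\big(Z_n(\psi)-Z_n(\psi^u)\big)+o(1)\quad\text{whenever }|u-\alpha_n(\psi_p)|\le n^{-c'} .
\end{equation}
Note also that $f_n(\psi)/f(\psi_p)\to1$.

(i) Lemma~\ref{L:crude} with $u=4\log n$, the Poisson tail bound for $M_n$ and \eqref{E:alpha} show that $A_n\le C\sqrt{\log n}$ with probability $1-O(n^{-3})$, in both schemes. By Proposition~\ref{P:modulus}(a), with the same probability,
\[
\omega_n\big(Cn^{-1/2}\sqrt{\log n}\big)\le C'n^{1/4}(\log n)^{3/4}.
\]
The claim follows from \eqref{E:key} and the Borel--Cantelli lemma.

(ii) and (iv) Fix $\eps$ and work on the intersection of the events in \eqref{E:amod}, \eqref{E:key} and Proposition~\ref{P:modulus}(b). Taking $u=\alpha_n(\psi_p)$ in \eqref{E:key} gives
\[
S_n\le(1+\eps+o(1))\max(A_n,\eps)^{1/2}+o(1).
\]
For the lower bound, suppose that $A_n\ge2\eps$. Choose $t^*\in[\psi_{p_0},\psi_{p_1}]$ such that $u=\alpha_n(t^*)$ satisfies $|u|\ge A_n-1/n$. Let $T'\subseteq[\psi_{p_0,n},\psi_{p_1,n}]$ be an interval of length $n^{-\eta}$ within distance $Cn^{-1/(5d)}$ of $t^*$. By \eqref{E:amod}, we have $|u-\alpha_n(\psi_p)|\le n^{-c'}$ whenever $\psi_{p,n}\in T'$, for some $c'>0$ depending on $\eta$.

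There is an interval $I\subseteq T'$ with $F(I)=n^{-1/2}|u|$ and
\[
|Z_n(I)|\ge(1-\eps)\,n^{1/4}\sqrt{|u|\log n}.
\]
Choose $p$ so that $\psi_{p,n}$ is the right endpoint of $I$ if $u>0$, and the left endpoint if $u<0$. Then $\psi^u$ is the other endpoint, and \eqref{E:key} gives $S_n\ge(1-\eps-o(1))A_n^{1/2}-o(1)$.

Since $\eps$ is arbitrary, we have shown that
\[
\frac{|S_n-A_n^{1/2}|}{1+A_n^{1/2}}\to0
\]
in probability, and almost surely in the nested scheme. By Proposition~\ref{P:emp}(i), $A_n$ converges in law to an almost surely positive variable. This proves (ii). Proposition~\ref{P:emp}(ii) then gives (iv).

(iii) Take a block whose core has midpoint $\psi$, let $a_*$ be its left endpoint, and put $u=\alpha_n(a_*)$. By \eqref{E:amod}, w.o.p.\ $|u-\alpha_n(\psi_p)|\le n^{-c'}$ for some $c'>0$, and $\psi^u$ lies in the core. The process $\Pi$ of Theorem~\ref{T:coupling} is independent of $u$.

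By \eqref{E:key} and \eqref{E:coupling}, the variable $n^{3/4}f_n(\psi)R_n(p)$ is, up to its sign and an error tending to zero in probability, $n^{-1/4}$ times the centered count of $\Pi$ between $\psi^u$ and $\psi$. Given $u$, this count is Poisson with mean $(1+o(1))\sqrt n\,|u|$. So the conditional characteristic function of the normalized count is $\exp(-|u|\tau^2/2)+o(1)$, uniformly for bounded $u$. Since $u\Rightarrow\G(\psi_p)$, statement (iii) follows.
\end{proof}

\section{Some useful results}\label{S7}

Besides the multivariate Mecke formula \cite[Theorem 4.4]{LP}, we use the published results in the next two lemmas.

\begin{lemma}[{\cite[Chapters 18 and 19]{LP}}]\label{L:calc}
Let $H$ be a function of a Poisson process with finite intensity measure $\rho$, bounded by a polynomial in the number of points.
\begin{itemize}
\item[(a)] The first two derivatives of $\lambda\mapsto\E_\lambda H$ at $\lambda=1$ are $\int\E D_xH\,d\rho$ and $\iint\E D^2_{x,z}H\,d\rho^2$.
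\item[(b)] $\frac12\iint(\E D^2_{x,z}H)^2\,d\rho^2\le\V H\le\int\E(D_xH)^2\,d\rho$. The upper bound is the Poincar\'e inequality.
\end{itemize}
\end{lemma}

\begin{lemma}\label{L:mart}
\begin{itemize}
\item[(a)] (Freedman's inequality, \cite[Lemma 2.1]{vdG}.) Let $N$ be a locally square integrable martingale with $N_0=0$ and jumps bounded by $b$. Then
\[
\p\big(|N_s|\ge y\text{ and }\langle N\rangle_s\le v\text{ for some }s\big)\le2\exp\Big(-\frac{y^2}{2(v+by)}\Big).
\]
\item[(b)] (Poisson embedding, \cite[Lemma 4]{BM}.) Let $\nu$ be a simple point process on an interval, with predictable intensity $\lambda(s)$ in some filtration. On an extension of the probability space there is a planar Poisson process $\Xi$ of unit intensity, independent of the initial $\sigma$-field, with $\nu(I)=\Xi(\{(s,z):s\in I,\ 0<z\le\lambda(s)\})$.
\item[(c)] (Cram\'er's theorem, \cite[Chapter VIII]{Pe}.) If $N$ is Poisson with mean $m\ge1$ and $0\le y\le m^{1/6}$, then
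\[
\p(N\ge m+y\sqrt m)=\p(\cN>y)\big(1+O((1+y)^3/\sqrt m)\big).
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{L:conc}
In the Poisson scheme, let $H$ be a function of $\cP_n$ with $|D_xH|\le b$, and put $V=\int(D_xH)^2\,d\rho$. For $v,y>0$,
\[
\p(|H-\E H|\ge y)\le2\exp\Big(-\frac{y^2}{2(2v+by)}\Big)+\frac{b^2n}{v}\,\p(V>v).
\]
\end{lemma}

\begin{proof}
Give the points independent uniform arrival times in $[0,1]$, and let $\mathcal H_s$ be generated by the points that arrive before $s$. By the Clark--Ocone formula \cite{LP11}, $H-\E H$ is the integral of $\E[D_xH\mid\mathcal H_s]$ against the compensated Poisson process. This martingale has jumps bounded by $b$. Its predictable variation is at most
\[
\int_0^1\E[V\mid\mathcal H_s]\,ds\le v+\int_0^1\E[(V-v)_+\mid\mathcal H_s]\,ds .
\]
The last integral has mean at most $b^2n\,\p(V>v)$. Now apply Markov's inequality and Lemma~\ref{L:mart}(a).
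\end{proof}

\begin{lemma}\label{L:count}
Fix $r>0$. Let $\mathcal A$ be a set of pairs of points of $\cP_n$ of length at most $r$, where the membership of a pair is determined by the points within distance $r$ of its endpoints. Suppose that $\E\#\mathcal A\le m$ in the Poisson scheme, with $m\ge1$. Then w.o.p.\ $\#\mathcal A\le Cm(\log n)^3$.
\end{lemma}

\begin{proof}
Cover $W_n$ by unit cubes, and mark those that contain an endpoint of a pair in $\mathcal A$. The cubes split into boundedly many classes, within each of which the marks are independent. The expected number of marks is at most $2m$. So a given class has more than $m\log n$ marks with probability at most $(2e/\log n)^{m\log n}\le\eps_n$. Moreover, w.o.p.\ every unit cube contains at most $\log n$ points. Each marked cube then accounts for at most $C(\log n)^2$ pairs.
\end{proof}

\end{document}
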